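\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[Classification of equivariant quantizations]{A complete classification of $\mathfrak{osp}(p+1,q+1|2r)$-equivariant quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bpi}{\boldsymbol{\pi}}
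\newcommand{\Id}{\mathrm{Id}}
\newcommand{\aff}{\mathrm{Aff}}
\newcommand{\iv}[2]{[\![#1,#2]\!]}

\begin{document}

\begin{abstract}
We determine when an $\osp(p+1,q+1|2r)$-equivariant quantization exists over $\R^{p+q|2r}$, and when it is unique, for all $p,q,r$, all weights and every degree of symbols. For $p+q\geqslant2$, unique existence fails exactly on three arithmetic progressions of values of the shift. We find the weights for which a quantization survives at these values. When the superdimension is even and nonpositive, the three progressions can meet in a single degree, and this creates an obstruction with no classical counterpart. For densities in superdimension zero, the quantization exists in all degrees and depends on exactly one parameter.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{equivariant quantization} assigns to each symbol a differential operator with that principal symbol, in a way that commutes with a given Lie algebra of vector fields. The operators map $\lambda$-densities to $\mu$-densities, and $\delta=\mu-\lambda$ is called the \emph{shift}. The notion is due to P.~Lecomte and V.~Ovsienko \cite{LO}, who treated the projective algebra.

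For the conformal algebra $\mathfrak{so}(p+1,q+1)$, C.~Duval, P.~Lecomte and V.~Ovsienko \cite{DLO} proved existence and uniqueness for generic $\delta$. J.~\v{S}ilhan \cite{Sil} reduced the set of excluded shifts to three explicit families. J.-P.~Michel \cite{Mic} showed that this set is optimal and found the weights for which a quantization still exists at an excluded shift.

In supergeometry, the projective problem was studied by P.~Mathonet and F.~Radoux \cite{MR}, and the orthosymplectic one by T.~Leuther, P.~Mathonet and F.~Radoux \cite{LMR}. Let $d=p+q-2r$. The main theorem of \cite{LMR} gives existence and uniqueness if $d\neq0$ and $\delta$ is not \emph{resonant}, meaning that the quadratic Casimir operator has no common eigenvalue on symbols of different degrees. For $d=0$, existence is proved there up to degree two. We know of no later work on the remaining cases. The classical classification cannot simply be transported, because it treats the harmonic components of a symbol separately, and the harmonic decomposition breaks down for $d\in-2\N$ (see \cite{LMR,Cou}).

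Theorem \ref{main} below decides existence and uniqueness in each degree $k$, with no restriction on the dimensions or on the weights. For $p+q\geqslant2$ it involves the sets
\begin{equation}\label{crit}
\begin{gathered}
\cC^1_k=d+\iv{k-1}{2k-2},\qquad \cC^2_k=\iv{2}{2\lfloor k/2\rfloor},\\
\cC^3_k=\tfrac d2+\iv{\lceil k/2\rceil}{k-1},
\end{gathered}
\end{equation}
where $\iv{i}{j}=\{n\in\Z:i\leqslant n\leqslant j\}$. Its main features are the following.
\begin{itemize}
\item In degree $k$, the quantization exists and is unique if and only if $d\delta$ lies in none of these sets. They are the sets of \v{S}ilhan and Michel, with $d$ in place of the dimension.
\item If $d\delta$ lies in one or two of them, a quantization exists for an explicit finite set of weights. If it lies in all three, which requires $d\in-2\N$, there is none.
\item For $d=0$, the quantizations of the whole space of symbols form a one-parameter family (Theorem \ref{zero}).
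\end{itemize}
For $p+q\geqslant3$ we also list the weights for which a quantization exists in all degrees at once (Theorem \ref{global}).

We transpose the problem to polynomials in two vector variables and use both the quadratic and the quartic Casimir operators. The Casimir method comes from \cite{DLO,LMR}, the treatment of $d$ as a variable from P.~Deligne \cite{Del}, and the continuity argument for non-uniqueness from \cite{Mic}. Other borrowed ideas are credited where they occur.

\section{Notation and problem setting}

Let $V=\R^{p+q|2r}\neq0$ carry its standard even supersymmetric form $\langle\cdot,\cdot\rangle$. We set
\[
m=p+q,\qquad d=m-2r,\qquad h=d/2,\qquad [s]_n=s(s-1)\cdots(s-n+1),
\]
and $\N=\{0,1,\ldots\}$. A \emph{vector} is an even element of $V$ with coefficients in a supercommutative algebra, so that no signs appear in our formulae. We write $|x|^2=\langle x,x\rangle$ and $x_\omega=\langle x,\omega\rangle$. The Euler field, the Laplacian and the derivative along $\omega$ are denoted by $E$, $\Delta$ and $\partial_\omega$.

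\subsection{The algebra and its modules}
As in \cite{LMR}, $\g=\osp(p+1,q+1|2r)=\g_{-1}\oplus\g_0\oplus\g_1$ is an algebra of vector fields on $V$. Here $\g_{-1}$ consists of the translations, $\g_0=\osp(V)\oplus\R E$, and $\g_1$ consists of the fields
\[
K_\omega=2x_\omega E-|x|^2\partial_\omega .
\]
Let $\varphi_X$ be the conformal factor of $X\in\g$: it is $0$ on $\g_{-1}\oplus\osp(V)$, $1$ for $E$, and $2x_\omega$ for $K_\omega$. Smooth superfunctions have \emph{conformal weight} $a$ if $X$ acts on them by $X+a\varphi_X$. Since $\mathrm{div}X=d\varphi_X$, the $\lambda$-densities have conformal weight $d\lambda$. We therefore use the parameters
\begin{equation}\label{weights}
a=d\lambda,\qquad b=d(1-\mu),\qquad w=d-a-b=d\delta .
\end{equation}
We allow arbitrary real $a$ and $b$, with $w=d-a-b$. For $d=0$ this is more general than the setting of \cite{LMR}, which corresponds to $a=b=0$.

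Let $\cD^k$ be the $\g$-module of differential operators of order at most $k$ from conformal weight $a$ to conformal weight $a+w$. The module of symbols is $\cS^k=\cD^k/\cD^{k-1}$. We denote the two actions by $\mathcal L$ and $\mathrm L$. A symbol is a function $S(x,\xi)$ that is a homogeneous polynomial of degree $k$ in $\xi$. The map $Q_\aff\colon S(x,\xi)\mapsto S(x,\partial)$, with derivatives on the right, commutes with $\g_{-1}\oplus\g_0$.

\subsection{Natural maps}
A linear map between tensor spaces over $V$ is \emph{natural} if it is a linear combination of Brauer diagrams, that is, of maps built from permutations, the form and its inverse. We use two standard facts.
\begin{itemize}
\item[(N1)] The composition of diagrams depends on $V$ only through $d$, and does so polynomially. Diagrams of a given size act independently on $\R^n$ for large $n$. One may thus compute \emph{formally}, with $d$ as a variable. An identity with polynomial coefficients that holds on $\R^n$ for all large $n$ holds formally, hence on every $V$ (see \cite{Del}).
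\item[(N2)] Call a map \emph{$G$-equivariant} if it commutes with $\osp(V)$ and, when $m\geqslant1$, with the reflection of the first even coordinate. Every $G$-equivariant map between tensor powers of $V$ is natural. This is the first fundamental theorem for the orthosymplectic supergroup \cite{DLZ}.
\end{itemize}

\subsection{Harmonic polynomials}\label{harm}
Let $S^k$ be the space of homogeneous polynomials of degree $k$ in a vector $z$. Let $R$ be multiplication by $|z|^2$, let $T=\Delta_z$, and let $\cH_\ell=S^\ell\cap\ker T$. We denote by $\nu$ the generic null vector, whose coordinates generate $\R[V]/(|\nu|^2)$. The coefficients of $z_\nu^\ell$ span $\cH_\ell$, because $\cH_\ell$ is the annihilator of $RS^{\ell-2}$.

\begin{definition}
A \emph{pair} of degree $k$ is $(v,u)\in\N^2$ with $v\geqslant u$ and $u+v=k$. We attach to it the numbers
\begin{gather*}
\ell=v-u,\qquad L=\ell+h-1,\\
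A_1=a+v-1,\quad B_1=b+v-1,\quad A_2=a+u-h,\quad B_2=b+u-h .
\end{gather*}
The pair is \emph{admissible} if $R^u\cH_\ell\neq0$.
\end{definition}

Note that $A_1-A_2=B_1-B_2=L$. On $S^k$ we set $\Lambda=(k+h-1)^2-RT$. This operator commutes with $R$ and equals $L^2$ on $R^u\cH_\ell$. By \cite[Section 3.3]{LMR}, $R^iT^i$ is a monic polynomial of degree $i$ in $RT$, and
\begin{equation}\label{minpol}
\prod_{(v,u)\text{ of degree }k}(\Lambda-L^2)=0\quad\text{on }S^k.
\end{equation}
For $m\geqslant2$ this is the minimal polynomial of $\Lambda$, since the $R^iT^i$ with $2i\leqslant k$ take independent values on the $k$-th power of an even coordinate. If $m\geqslant1$ and $L^2$ is a simple root, the filtration of $S^k$ by the spaces $R^iS^{k-2i}$ shows that the eigenspace is $R^u\cH_\ell$.

For $m\geqslant2$, every pair is admissible. For $m=1$ all roots are simple and $\dim\cH_\ell=\binom{2r+1}{\ell}$, so admissibility means $\ell\leqslant2r+1$. For $m=0$ it means $v\leqslant r$, by the Lefschetz decomposition of an exterior algebra. In these last two cases $S^k=\bigoplus R^u\cH_\ell$.

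\subsection{Equivariant quantizations}
A \emph{quantization in degree $k$} will mean an even $\g$-equivariant linear map $Q\colon\cS^k\to\cD^k$ that is a section of the principal symbol. An equivariant quantization of the whole space of symbols amounts to the choice of one such map in each degree.

\section{Tools for the quantization}

\subsection{Polynomials in two vector variables}
We first make the problem finite-dimensional. The purely even version of the next lemma goes back to \cite{LO}.

\begin{lemma}\label{local}
A quantization in degree $k$ has the form $Q_\aff\circ(\Id+Q_1+\cdots+Q_k)$, where $Q_n\colon\cS^k\to\cS^{k-n}$ is a differential operator with constant coefficients, homogeneous of order $n$.
\end{lemma}

\begin{proof}
The component $Q_n$ commutes with translations, and $Q_n(E-n)=EQ_n$. Hence it agrees on polynomials with an operator of the stated form. The same relation holds for the Euler field $E_0$ centred at any $x_0\in\R^m$. If the $n$-jet of $S$ vanishes at $x_0$, then $S=(E_0-n)S'$, where
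\[
S'=\int_0^1s^{-n-1}S(x_0+s(x-x_0),\xi)\,ds
\]
is smooth. So $Q_nS=E_0Q_nS'$ vanishes at $x_0$. The two operators therefore give the same value at every $x_0$ for every $S$. Applying this to the odd derivatives of $S$ shows that they are equal.
\end{proof}

Let $\cP=\bigoplus\cP_k$ be the graded algebra of polynomials in two vectors $x,y$. We let $\g$ act diagonally, with conformal weights $a$ in $x$ and $b$ in $y$, and write $K^{a,b}_\omega$ for the action of $K_\omega$. From now on $z=x-y$, so that $S^k\subset\cP_k$. The coordinates of $z$ generate an ideal $\cJ$ whose powers are $\g$-stable. We have $\cJ^k\cap\cP_k=S^k$ and $\cJ^l/\cJ^{l+1}\cong\R[y]\otimes S^l$.

\begin{definition}
A \emph{splitting} is an even $\g_0$-equivariant projection $\pi$ of $\cP_k$ onto $S^k$ that vanishes on $\g_1\cP_{k-1}$.
\end{definition}

\begin{proposition}\label{dual}
Quantizations in degree $k$ are in bijection with splittings.
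\end{proposition}

\begin{proof}
The Berezin integral is invariant in conformal weight $d$. It pairs weight $a+w$ with weight $b$. It also pairs $\cS^k$ with the $S^k$-valued tensor fields of weight $a+b$, the fibres being paired by $\xi\mapsto\partial_z$. If $Q(S)f$ is a bidifferential operator with constant coefficients, homogeneous of total order $k$, integration by parts defines another one, $\Pi$, by
\[
\int (Q(S)f)\,g=\int\langle S,\Pi(f(x)g(y))\rangle
\]
for compactly supported arguments. The correspondence is bijective, and $Q$ is equivariant if and only if $\Pi$ is. Moreover, $\Pi$ is equivalent to the map $\pi\colon\cP_k\to S^k$, $F\mapsto\Pi(F)(0)$.

Derivatives of $S$ in $Q$ become factors $\partial_x+\partial_y$ in $\Pi$. Thus $Q$ has the form of Lemma \ref{local} exactly when $\pi$ is the identity on $S^k$. Finally, take $X$ first in $\g_0$ and then in $\g_1$. Given equivariance under the lower components of $\g$, the commutator of $\Pi$ with $X$ commutes with translations, so it vanishes if and only if it vanishes at the origin. For $\g_0$ this is the equivariance of $\pi$. For $\g_1$ it is the condition $\pi(\g_1\cP_{k-1})=0$.
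\end{proof}

In particular the problem is symmetric in $a$ and $b$. If a splitting exists, averaging over the reflection gives a $G$-equivariant one.

\subsection{Casimir operators}
We set $D_l=a+b+l-h=h-w+l$.

\begin{proposition}\label{casimir}
There are central elements $Z_1,Z_2$ of $U(\g)$ that act on $\cJ^l/\cJ^{l+1}$ by
\[
Z_1=D_l^2+\Lambda,\qquad Z_2=D_l^2\Lambda .
\]
Their actions on $\cP_k$ are natural, with coefficients polynomial in $(h,a,b)$, and commute with every splitting.
\end{proposition}

\begin{proof}
Let $F$ be the matrix of generators of $\g$. The central elements $\mathrm{str}F^2$ and $\mathrm{str}F^4$ are contractions of products of generators. They therefore act naturally, with polynomial coefficients.

Take $V=\R^n$ with $n$ large. The space $R^u\cH_\ell\subset S^l$ is killed by $\g_{-1}$ and generates a module with infinitesimal character $(-D_l,L,h-2,h-3,\ldots)$. The Harish-Chandra images of the two elements are Weyl invariants whose leading terms are twice the second and fourth power sums. So they act on this space by
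\[
2(D_l^2+L^2)+c_1,\qquad 2(D_l^4+L^4)+c_2(D_l^2+L^2)+c_3,
\]
where the $c_i$ depend only on $n$. The case $l=0$ shows that they are polynomials in $n$. Solving for $D_l^2+L^2$ and $D_l^2L^2$ defines $Z_1$ and $Z_2$. By (N1), the formulae hold on $S^l$ for every $V$. They extend to $\R[y]\otimes S^l$, where a degree-preserving operator that commutes with translations is determined by its restriction to $S^l$.

By the Poincar\'e--Birkhoff--Witt theorem, $Z_i\in Z_i^0+\g_1U(\g)\g_{-1}$ with $Z_i^0\in U(\g_0)$. For a splitting $\pi$ we get $\pi Z_i=Z_i^0\pi=Z_i\pi$.
\end{proof}

For some weights there is one more operator, which need not commute with splittings. It is built from the Thomas $D$-operator \cite{BEG}, which also underlies the construction in \cite{Sil}.

\begin{lemma}\label{theta}
If $a-b\in\{0,1\}$, there is a $\g$-endomorphism $\Theta$ of $\cP$, polynomial in $b$, that preserves each $\cJ^l$. It acts on $\cJ^l/\cJ^{l+1}$ by $(-1)^l$ if $a=b$, and by $(-1)^l(D_l^2-\Lambda)$ if $a=b+1$.
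\end{lemma}

\begin{proof}
If $a=b$, take the exchange $\tau$ of $x$ and $y$. For any weights, with $Y=b-\langle z,\partial_y\rangle$, the Leibniz rule gives
\begin{align*}
|z|^2\Delta_yK_\omega^{a,b}&=K_\omega^{a-1,b+1}|z|^2\Delta_y+4(b+1-h)|z|^2\langle\omega,\partial_y\rangle,\\
YK_\omega^{a,b}&=K_\omega^{a-1,b+1}Y-|z|^2\langle\omega,\partial_y\rangle .
\end{align*}
Hence $W=|z|^2\Delta_y+4(b+1-h)Y$ intertwines the weights $(a,b)$ and $(a-1,b+1)$. It acts on $\R[x]\otimes S^l$ by $RT+4(b+1-h)(b+l)$. If $a=b+1$, this equals $D_l^2-\Lambda$, and we take $\Theta=\tau W$.
\end{proof}

The \emph{value} of $Z_1$, $Z_2$ or $\Theta$ at a pair of degree $l$ is obtained by replacing $\Lambda$ with $L^2$ in these formulae.

\subsection{A product formula}
Fix a pair $(v,u)$ of degree $k$ and set $\phi=|z|^{2u}z_\nu^\ell$. The \emph{monomials} of the pair are
\[
M=|x|^{2i_1}|y|^{2i_2}|z|^{2(u-e)}x_\nu^{n_1}y_\nu^{n_2},\qquad e=i_1+i_2\leqslant u,\quad n_1+n_2=\ell .
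\]
We write $\equiv$ for congruence modulo $\g_1\cP_{k-1}$.

\begin{proposition}\label{product}
For all weights and every monomial $M$,
\begin{multline}\label{prod}
[A_1+B_1]_\ell\,[A_2+B_2]_e\,[A_1+B_2]_e\;M\\
\equiv(-1)^{n_2}[A_1]_{i_2+n_2}[A_2]_{i_2}[B_1]_{i_1+n_1}[B_2]_{i_1}\;\phi .
\end{multline}
\end{proposition}

\begin{proof}
For $N=|x|^{2i_1}|y|^{2i_2}|z|^{2i_3}$ we have $K_\omega^{a,b}\circ N=NK_\omega^{A,B}$, where $A=a+i_1+i_3$ and $B=b+i_2+i_3$. Taking $\omega=\nu$ gives
\begin{equation}\label{R0}
(A+i)Nx_\nu^{i+1}y_\nu^{j}+(B+j)Nx_\nu^{i}y_\nu^{j+1}\equiv0 .
\end{equation}

Suppose first that $e=0$. The $\ell$ relations \eqref{R0} with $N=|z|^{2u}$ and the binomial expansion of $\phi$ form a square system in the $\ell+1$ monomials. Its first $\ell$ rows are bidiagonal, with signed maximal minors $(-1)^{n_2}[A_1]_{n_2}[B_1]_{n_1}$. By Vandermonde's identity its determinant is $[A_1+B_1]_\ell$, and Cramer's rule gives \eqref{prod}.

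We continue by induction on $e$. Take $i_1+i_2+i_3=u-1$ and $P=Nx_\nu^{n_1}y_\nu^{n_2}$. Let $P_x,P_y,P_z$ be the products of $P$ with $|x|^2,|y|^2,|z|^2$. A superscript $\pm$ replaces $(n_1,n_2)$ by $(n_1\pm1,n_2\mp1)$. Put $s=A+B+2-d$. Contracting the vector index of $K$ with that of $xP$, and then of $yP$, we find
\begin{align}
(s+A+\ell)P_x+(B+n_2)(P_y-P_z)-n_2P_y^+&\equiv0,\label{R1}\\
(s+B+\ell)P_y+(A+n_1)(P_x-P_z)-n_1P_x^-&\equiv0.\label{R2}
\end{align}
If $n_2\geqslant1$, then \eqref{R0} gives
\begin{gather*}
(A+n_1+1)P_x^+\equiv-(B+n_2-1)P_x,\qquad (A+n_1)P_y^+\equiv-(B+n_2)P_y,\\
(A+n_1+1)P_z^+\equiv-(B+n_2)P_z .
\end{gather*}
So \eqref{R1} for $P$ and \eqref{R2} for $P^+$ become
\[
(s+A+\ell)P_x-(A+\ell)P_y^+\equiv(B+n_2)P_z\equiv(B+\ell)P_x-(s+B+\ell)P_y^+,
\]
and we eliminate $P_y^+$. If $n_2=0$, then \eqref{R0} turns $B$ times \eqref{R2} into
\[
(A+\ell)(B+\ell)P_x+(s+B+\ell)BP_y\equiv(A+\ell)BP_z,
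\]
and we eliminate $BP_y$ with \eqref{R1}. In both cases, dividing only by $2$, we obtain
\[
s(A+B+\ell+1-h)P_x\equiv(B+n_2)(B+1-h)P_z,
\]
that is,
\[
(A_2+B_2-e)(A_1+B_2-e)P_x\equiv(B_1-n_1-i_1)(B_2-i_1)P_z .
\]
This is the step from $i_1$ to $i_1+1$. The step for $i_2$ is symmetric.
\end{proof}

We denote by $c_M$ the coefficient of $\phi$ in \eqref{prod} divided by that of $M$. It is a rational function of $(h,a,b)$. Products of the same shape occur in the operator product coefficients of generalized free fields \cite{FK}.

\begin{lemma}\label{detect}
Assume that $r=0$, or $m\leqslant1$, or $m=2$ and $\ell>2r$. A $G$-equivariant map $f\colon\cP_k\to R^u\cH_\ell$ that vanishes on the monomials of $(v,u)$ is zero.
\end{lemma}

\begin{proof}
In all these cases $\cH_\ell$ is a direct summand of $S^\ell$. It is also semisimple, and projective among the finite-dimensional modules that are semisimple over the even part. For $r=0$ or $m\leqslant1$, this is complete reducibility for the orthogonal group, $\mathfrak{sp}(2r)$ and $\osp(1|2r)$. For $m=2$ and $\ell>2r$, we have $\dim\cH_\ell=2\cdot4^r$. Over $\mathbb C$, the $\ell$-th powers of the two even null coordinates are extremal vectors of typical weight, as $\ell-r\notin\{\pm1,\ldots,\pm r\}$. They generate two distinct simple modules of dimension $4^r$, and typical simple modules are projective \cite{Kac}.

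If $f\neq0$, it therefore has an equivariant section over its image. This yields a $G$-equivariant $\psi\colon S^\ell\to\cP_k$ with $f\psi(z_\nu^\ell)\neq0$. By (N2), $\psi(z_\nu^\ell)$ is a combination of monomials of $(v,u)$, a contradiction.
\end{proof}

\section{Construction of the quantization}

\subsection{Critical values and the main theorem}
The critical values are read off from the left-hand side of \eqref{prod}.

\begin{definition}
A pair $(v,u)$ of degree $k$ is
\begin{itemize}
\item of \emph{type 1} if $[A_1+B_1]_\ell=0$, that is, $w-d\in\iv{k-1}{2v-2}$;
\item of \emph{type 2} if $[A_2+B_2]_u=0$, that is, $w\in\iv{u+1}{2u}$;
\item of \emph{type 3} if $[A_1+B_2]_u=0$, that is, $w-h\in\iv{v}{k-1}$.
\end{itemize}
We call $w$ \emph{critical in degree $k$} if some admissible pair of degree $k$ has one of these types.
\end{definition}

Some pair of degree $k$ has type $i$ exactly when $w\in\cC^i_k$ (see \eqref{crit}). For $m\geqslant2$, the critical set is thus $\cC_k=\cC_k^1\cup\cC_k^2\cup\cC_k^3$.

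\begin{theorem}\label{main}
A quantization in degree $k$ exists and is unique if and only if $w$ is not critical in degree $k$. A quantization in degree $k$ exists if and only if the following conditions hold, the first three for every admissible pair of degree $k$.
\begin{itemize}
\item[(P1)] If the pair has type 1, then $A_1,B_1\in\N$.
\item[(P2)] If it has type 2, then $A_2,B_2\in\N$. For $m=1$, it is also allowed that $A_1,B_1\in\N$ and $A_1+B_1\geqslant\ell$.
\item[(P3)] If it has type 3, then $A_1,B_2\in\N$ or $A_2,B_1\in\N$. For $m=2$, it is also allowed that $A_1,B_1\in\N$.
\item[(P4)] If $m\geqslant2$, then $w\notin\cC_k^1\cap\cC_k^2\cap\cC_k^3$.
\end{itemize}
\end{theorem}

The two ``if'' statements are proved in this section and their converses in Section \ref{obs}. When $w\in\cC_k^3$ we always write
\[
j=D_k=k+h-w=A_1+B_2+1=A_2+B_1+1 .
\]
Then $1\leqslant j\leqslant k/2$, and the pairs of type 3 are those with $u\geqslant j$. Every pair of degree $k$ satisfies
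\begin{equation}\label{wL}
w=L+1+2u-j,\qquad A_1+B_1=j-1+L .
\end{equation}

\begin{lemma}\label{arith}
Let $m\geqslant2$.
\begin{enumerate}
\item If $w\in\cC^1_k$, then \textup{(P1)} means that $a\in\Z$ and $|a-b|\leqslant1$.
\item If $w\in\cC^2_k$, then \textup{(P2)} means that $a-h\in\Z$ and $|a-b|\leqslant1$.
\item Let $w\in\cC_k^3$. If $h\in-\N$ and $w\geqslant2$, then $w\in\cC_k^2$. Moreover, \textup{(P4)} fails if and only if $h\in\Z$, $h\leqslant1-j$ and $w\geqslant2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1,2$ we have $A_i-B_i=a-b$. If $w\in\cC^i_k$, all pairs of type $i$ have $A_i+B_i\in\N$, and one of them has $A_i+B_i\in\{0,1\}$. This gives (1) and (2). For (3), $h\leqslant0$ implies $w\leqslant k-1$. Furthermore $w-d=k-h-j$ is at least $k-1$ exactly when $h\leqslant1-j$, and it is at most $2k-2$ whenever $w\geqslant2$.
\end{proof}

\begin{remark}
For $r=0$ and $m\geqslant3$, (P4) is automatic and we are in the case classified in \cite{Sil,Mic}. In general (P4) does not follow from the other conditions. For $m\geqslant2$, $d=-2$, $k=5$ and $(\lambda,\mu)=(1,0)$, conditions (P1)--(P3) hold and (P4) fails.
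\end{remark}

\subsection{Generic weights}

\begin{lemma}\label{separate}
Let $h,w\in\mathbb C$ with $w\notin\cC_k$. Then $(Z_1,Z_2)$ takes different values at any pair $(v,u)$ of degree $k$ and any pair $(v',u')$ of degree $l<k$.
\end{lemma}

\begin{proof}
Otherwise $\{D_k^2,L^2\}=\{D_l^2,L'^2\}$. As $D_k\neq D_l$, one of the following cases occurs.
\begin{itemize}
\item $D_l=-D_k$ and $L'=L$. Then $u'<u$ and $w-h=v+u'$, so $w\in\cC_k^3$.
\item $D_l=-D_k$ and $L'=-L$. Then $w=u+u'+1$ and $w-d=v+v'-1$. If $u'<u$, then $w\in\cC_k^2$. Otherwise $u\leqslant v'<v$, and $w\in\cC_k^1$.
\item $D_k=-L'$. Then $w-d=k+\ell'-1$, so $w\in\cC_k^1$.
\item $D_k=L'$ and $D_l=L$. Then $v=v'$, $u'<u$ and $w=u+u'+1\in\cC_k^2$.
\item $D_k=L'$ and $D_l=-L$. Then $w-h=v+u'$ and $w-d=l+\ell-1$. If $u'<u$, then $w\in\cC_k^3$. Otherwise $l\geqslant2u$, and $w\in\cC_k^1$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{generic}
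If $w\notin\cC_k$, there is a unique splitting. It is the specialization of a formal natural map $\bpi$ whose coefficients are rational in $(h,a,b)$ and regular at all complex points with $w\notin\cC_k$. Moreover $\bpi(M)=c_M\phi$ for every monomial $M$.
\end{proposition}

\begin{proof}
At the given point, Lemma \ref{separate} provides a real combination $Z$ of $Z_1$ and $Z_2$ whose values in degree $k$ differ from its values in lower degrees. Let $\Phi$ be the product of the operators $Z-Z(v',u')$ over all pairs of degree less than $k$. By \eqref{minpol}, $\Phi(\cP)\subset\cJ^k$. Hence $\Phi$ maps $\cP_k$ to $S^k$, and it kills $\cP_{k-1}$ and $\g_1\cP_{k-1}$.

On $S^k$, $\Phi$ is a polynomial in $\Lambda$ that is prime to \eqref{minpol}. Its inverse is a polynomial in $\Lambda$ whose coefficients are regular at the point. Thus $\bpi=(\Phi|_{S^k})^{-1}\Phi$ is a splitting. Any splitting $\pi$ satisfies $\Phi\pi=\pi\Phi=\Phi$, so $\pi=\bpi$. By uniqueness on $\R^n$ and (N1), the rational map $\bpi$ does not depend on $Z$ and satisfies the splitting equations formally. The last assertion is \eqref{prod}.
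\end{proof}

\subsection{Critical weights}
We now move the parameters to $(h+\kappa,a+\alpha,b+\beta)$. Types refer to the origin $\kappa=\alpha=\beta=0$, and \emph{regular} means regular at the origin. The increments of $A_1,B_1,A_2,B_2$ are $\alpha,\beta,\alpha-\kappa,\beta-\kappa$. In each bracket of \eqref{prod}, at most one factor vanishes at the origin, and this factor is the increment of the argument. Poles will be cancelled by the following observation: for $A,B\in\N$ and $n\leqslant n'+n''$,
\begin{equation}\label{cancel}
[A+B]_n=0\quad\Longrightarrow\quad[A]_{n'}[B]_{n''}=0 .
\end{equation}

A \emph{block} is the set of pairs of degree $k$ with a given value of $L^2$ at the origin. It has one or two elements. The corresponding spectral projector $\sP$ of $\Lambda$ is a polynomial in $\Lambda$ with regular coefficients.

\begin{lemma}\label{plane}
Restrict the parameters to one of the planes $\alpha=\beta$, $\alpha=0$ or $\beta=\kappa$. If $c_M$ is regular for all monomials of the pairs in a block, then $\sP\bpi$ is regular.
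\end{lemma}

\begin{proof}
A formal natural map $\cP_k\to S^k$ sends each monomial to a multiple of the corresponding $\phi$. The linear map that records these multiples is polynomial in $d$. By Lemma \ref{detect} it is injective for large integers $d$, so it has a rational left inverse. Hence $\sP\bpi$ is a combination of the $c_M$ of the block, with coefficients rational in $\kappa$. On the plane and near the origin, its reduced denominator therefore divides a power of $\kappa$.

By Proposition \ref{generic}, this denominator also divides a product of powers of $\alpha+\beta$, $\alpha+\beta-\kappa$ and $\alpha+\beta-2\kappa$. Since $\kappa$ and $\alpha+\beta$ are coordinates on the plane, it is a unit.
\end{proof}

\begin{proposition}\label{suff}
If \textup{(P1)--(P4)} hold, a splitting exists. If $w$ is not critical in degree $k$, it is unique.
\end{proposition}

\begin{proof}
Let first $m\geqslant2$. Uniqueness is contained in Proposition \ref{generic}. For existence it is enough to find, block by block, a limit of $\sP\bpi$ along some line or plane through the origin. Such a limit is equivariant, kills $\g_1\cP_{k-1}$ and restricts to $\sP$ on $S^k$, so the sum of the limits is a splitting.

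\emph{Case 1: the block has no pair of type 3.} Use the plane $\alpha=\beta$. By (P1), (P2) and \eqref{cancel}, a factor $2\alpha$ or $2(\alpha-\kappa)$ in the denominator of $c_M$ is matched by a factor $\alpha$ or $\alpha-\kappa$ in the numerator. Lemma \ref{plane} applies.

\emph{Case 2: the block has pairs of type 3, and each satisfies $A_1,B_2\in\N$ or $A_2,B_1\in\N$.} We claim that, after possibly exchanging $a$ and $b$, all of them satisfy $A_1,B_2\in\N$. Only the case of two such pairs, with values $\pm L$ and $L>0$, needs an argument. Then $h\in-\N$ and $L\leqslant1-h$, and $w\geqslant2$ by \eqref{wL}. Lemma \ref{arith}, (P2) and (P4) give $a\in\Z$, $|a-b|\leqslant1$ and $L<j$. So $2A_1=j-1\pm L+a-b$ lies between $-1$ and $2j-1$. Hence $A_1\in\iv{0}{j-1}$ for both pairs, which proves the claim.

If $w\notin\cC^2_k$, use the plane $\alpha=0$, on which $A_1$ is constant. If $[A_1]_{i_2+n_2}=0$, then $c_M$ vanishes on the plane. Otherwise \eqref{cancel} matches a zero of $[A_1+B_1]_\ell$ with one of $[B_1]_{i_1+n_1}$, and a zero of $[A_1+B_2]_e$ with one of $[B_2]_{i_1}$.

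If $w\in\cC_k^2$, then $w\notin\cC^1_k$ by (P4). Use the plane $\beta=\kappa$, on which $B_2$ is constant. If $[B_2]_{i_1}=0$, then $c_M$ vanishes on the plane. Otherwise the zeros of $[A_2+B_2]_e$ and $[A_1+B_2]_e$ are matched by zeros of $[A_2]_{i_2}$ and $[A_1]_{i_2+n_2}$. In both situations Lemma \ref{plane} applies.

\emph{Case 3: $m=2$, and a pair of type 3 in the block has $A_1,B_1\in\N$ and $A_2,B_2<0$.} Then $L=A_1-A_2>j$, so $w\geqslant2$. As $h=1-r$, condition (P4) forces $r<j$. Hence $\ell=L+r>2r$, and the pair is alone in its block. By \eqref{wL} we have $\ell\leqslant A_1+B_1<\ell+j$, and the pair has neither type 1 nor type 2. On the line $\kappa=0$, $\alpha=\beta$, the denominator of $c_M$ has a simple zero if $e\geqslant j$, and no zero otherwise. For $e\geqslant j$, the product $[A_1]_{i_2+n_2}[B_1]_{i_1+n_1}$ vanishes by \eqref{cancel}. So the $c_M$ are regular on this line. By Lemma \ref{detect}, so is the specialization of $\sP\bpi$ to $V$.

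Let now $m\leqslant1$. An admissible pair has at most one type. For $m=0$, the three ranges of $w$ are disjoint because $v\leqslant r$. For $m=1$, only type 3 has $w\notin\Z$, and types 1 and 2 together would give $A_1,A_2\in\N$, whereas $L\notin\Z$. On the line $\kappa=0$, $\alpha=\beta$, the denominator of $c_M$ thus has at most a simple zero, which is cancelled by \eqref{cancel}. This also covers the extra alternative in (P2): there a zero of $[A_2+B_2]_e$ gives
\[
A_1+B_1\leqslant e-1+2L=e+2\ell-2r-2<e+\ell .
\]
By Lemma \ref{detect}, the specialization of $\bpi$ to $V$ is regular on the line, and its limit is a splitting.

For $m\leqslant1$ every splitting is $G$-equivariant, since for $m=1$ the reflection is $-\Id$ times the parity. If $w$ is not critical, \eqref{prod} prescribes its values on the monomials of admissible pairs, and Lemma \ref{detect} gives uniqueness.
\end{proof}

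\section{Obstructions to the quantization}\label{obs}

In this section we assume that a quantization $Q$ exists in degree $k$, and we let $\pi$ be a $G$-equivariant splitting. We will use the vector-valued operator
\[
\Gamma^a_\xi=2(E_\xi+a)\nabla_\xi-\xi\Delta_\xi ,
\]
which satisfies $(K_\omega+2ax_\omega)e^{\langle x,\xi\rangle}=\langle\omega,\Gamma_\xi^a\rangle e^{\langle x,\xi\rangle}$.

\subsection{The first three conditions}

\begin{proposition}\label{nec}
Conditions \textup{(P1)}, \textup{(P2)} and \textup{(P3)} hold.
\end{proposition}

\begin{proof}
For an admissible pair we have $\pi(\phi)=\phi\neq0$. If the coefficient of $M$ in \eqref{prod} vanishes, so does that of $\phi$. The two extreme monomials with a given $e$ then yield
\begin{equation}\label{extreme}
[A_1]_{e+\ell}[A_2]_e=[B_1]_{e+\ell}[B_2]_e=0 .
\end{equation}

\emph{Type 1.} Taking $e=0$ gives (P1).

\emph{Type 2.} Take $e=A_2+B_2+1\leqslant u$, and suppose that $A_2$ and $B_2$ are not both in $\N$. Then $[A_2]_e[B_2]_e\neq0$, so $A_1,B_1\in\N$ by \eqref{extreme}. Identify operators with symbols through $Q_\aff$. The composition formula for symbols gives $\mathcal L_{K_\nu}=\mathrm L_{K_\nu}-\langle\nu,\Gamma^a_\xi\rangle$, which is the formula for the map $\gamma$ of \cite{LMR}. For $S=|\xi|^{2u}\xi_\nu^\ell$ one computes
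\[
\mathrm L_{K_\nu}(x_\nu^iS)=2(i-A_2-B_2)x_\nu^{i+1}S,\qquad
\langle\nu,\Gamma^a_\xi\rangle S=4uA_2|\xi|^{2u-2}\xi_\nu^{\ell+1}.
\]
So $\mathrm L_{K_\nu}^eS=0$. Since $Q(S)=Q_\aff(S)$ by Lemma \ref{local}, we also have $\mathcal L^e_{K_\nu}S=0$. At $x=0$ this reads
\[
[u]_e[A_2]_e\,|\xi|^{2(u-e)}\xi_\nu^{\ell+e}=0 .
\]
Hence $(v,u-e)$ is not admissible. This happens only if $m=1$ and $\ell+e\geqslant2r+2$, and the latter inequality means $A_1+B_1\geqslant\ell$. This proves (P2).

\emph{Type 3.} Take $e=j$, and suppose that neither $A_1,B_2\in\N$ nor $A_2,B_1\in\N$. Then $[A_2]_j[B_2]_j\neq0$. By \eqref{extreme}, $A_1,B_1\in\N$, and so $A_2$ and $B_2$ are negative integers. For $m=2$ this is allowed. For $m\leqslant1$ it is impossible, because $L=A_1-A_2$ is not a positive integer for any admissible pair.

For $m\geqslant3$ we reduce to the system that governs scalar-valued covariant bidifferential operators (see \cite{OR}, and \cite{BMS} for the form used here). Set
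\[
\sigma(\xi,\eta)=\tfrac1{k!}\,\Delta_z^u\partial_\nu^\ell\,\pi\big((\langle x,\xi\rangle+\langle y,\eta\rangle)^k\big),\qquad \Gamma=\Gamma_\xi^a+\Gamma^b_\eta .
\]
Then $\Gamma\sigma=0$ and $\sigma(\xi,-\xi)=|\xi|^{2u}\xi_\nu^\ell$. Put $\zeta=\xi+\eta$ and $(s_1,s_2,s_3)=(|\xi|^2,|\eta|^2,|\zeta|^2)$. By (N2),
\[
\sigma=\xi_\nu^\ell f(s_1,s_2,s_3)+\zeta_\nu\, g(s_1,s_2,s_3,\xi_\nu,\eta_\nu),
\]
where $f,g$ are polynomials, $f$ is homogeneous of degree $u$, and $f(1,1,0)=1$. We have
\[
\tfrac12[\Gamma,\zeta_\nu]=\nu(E_\xi+E_\eta+a+b)+\big(\xi_\nu\nabla_\xi-\xi\langle\nu,\nabla_\xi\rangle+\eta_\nu\nabla_\eta-\eta\langle\nu,\nabla_\eta\rangle\big).
\]
The last term is a rotation. It kills the $s_i$ and multiplies $\xi_\nu$ and $\eta_\nu$ by $\nu$. So $g$ does not contribute to $\Gamma\sigma$ modulo multiples of $\zeta_\nu$ and of the vector $\nu$. Modulo these, the chain rule gives
\[
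\Gamma\sigma=4\xi_\nu^\ell\big(\xi\,(O_1-O_3)f+\eta\,(O_2-O_3)f\big),
\]
where $O_i=s_i\partial_{s_i}^2+(1+\varepsilon_i)\partial_{s_i}$ and $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(a-h,b-h,-j)$.

Generic values of the $s_i$ are attained by independent vectors $\xi,\eta,\nu\in\mathbb C^3$ with $|\nu|^2=\zeta_\nu=0\neq\xi_\nu$. Hence $O_1f=O_2f=O_3f$. Now $O_is_i^n=n(n+\varepsilon_i)s_i^{n-1}$. Since $1\leqslant j\leqslant u$, we get $O_3^uf=0$, and so $O_1^iO_2^{u-i}f=0$ for all $i$. As $A_2,B_2<0$, this number is a nonzero multiple of the coefficient of $s_1^is_2^{u-i}$ in $f$. Thus $f(1,1,0)=0$, a contradiction.
\end{proof}

\subsection{Triple critical values}

\begin{proposition}\label{triple}
Condition \textup{(P4)} holds.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{arith} and Proposition \ref{nec}, the numbers $h,a,b$ are integers, $h\leqslant1-j$ and $w\geqslant2$. We may assume that $c=a-b\in\{0,1\}$, and then $w\equiv c\pmod2$. We work on the plane $\alpha=\beta=t/2$. We first bound the pole of $\bpi$ using $\pi$, and then show that the bound is violated.

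\emph{Step 1. For every block, the specialization to $V$ of $(\Lambda-(j-t)^2)\sP\bpi$ at $\kappa=0$ is regular at $t=0$.}

Consider a pair of degree $l<k$ with $l\neq k-2j$. We claim that at $t=0$ one of $Z_1,Z_2,\Theta$ takes different values at this pair and at the block. Suppose that $Z_1$ and $Z_2$ do not. Since $D_l\neq\pm j$, we then have $D_l=\pm L$ and $L'^2=j^2\neq L^2$. By \eqref{wL}, $k-l\equiv j+L\equiv c+1\pmod2$. For $c=0$ and for $c=1$, Lemma \ref{theta} shows that the two values of $\Theta$ are opposite and nonzero, which proves the claim.

For each such pair, subtract from the separating operator its value at that pair, as a function of $t$. Let $\Psi$ be the product of these commuting factors. On $S^k$ it is a polynomial in $\Lambda$, invertible on the image of $\sP$ at $t=0$. The central element
\[
\Xi=(j-t)^4-(j-t)^2Z_1+Z_2
\]
vanishes on $\cJ^{k-2j}/\cJ^{k-2j+1}$ and equals $4jt(\Lambda-(j-t)^2)$ on $S^k$. So $\Phi=\Xi\Psi$ is a $\g$-map from $\cP$ to $\cJ^k$, polynomial in $t$.

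At $t=0$ we have $\Phi=\pi\Xi\Psi=\Xi\pi\Psi=0$ on $\cP_k$. Hence $\Phi/t$ is polynomial on $\cP_k$. For small $t\neq0$, the map $\bpi+\Phi-\Phi\bpi$ is a splitting, so $\Phi=\Phi\bpi$ by uniqueness. Therefore $\Phi/t=4j\Psi(\Lambda-(j-t)^2)\bpi$, and Step 1 follows.

\emph{Step 2. The restriction of $\bpi$ to polynomials in $x$.}

Let $\kappa$ vary again, and define $\rho(P)=\bpi(P(x))$ for $P\in S^k$. This natural endomorphism of $S^k$ is a combination of the $R^iT^i$, hence a polynomial in $\Lambda$. Its value at a pair is $c_M$ for $M=|x|^{2u}x_\nu^\ell$, namely
\[
\rho_u=\frac{[B_1]_v}{[A_1+B_1]_\ell}\cdot\frac{[B_2]_u}{[A_2+B_2]_{2u}}\cdot\frac{[A_2+B_2-u]_u}{[A_1+B_2]_u}.
\]
At the origin, the brackets in the first two quotients descend to $b$, $d-w+k-1$, $b-h+1$ and $1-w$, all of which are nonpositive integers. As $A_i-B_i\in\{0,1\}$, the numerator and the denominator of the $i$-th quotient both vanish exactly when $B_i\geqslant0$. The vanishing factors are $t/2$ and $t$ for $i=1$, and $t/2-\kappa$ and $t-2\kappa$ for $i=2$. These two quotients are therefore units of the local ring at the origin. The third has a factor $t-2\kappa$ in its numerator exactly when $u\geqslant w$, and a factor $t-\kappa$ in its denominator exactly when $u\geqslant j$.

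\emph{Step 3. A block that contradicts Step 1.}

Put $u_1=(w+c)/2$ and $u_0=w+j-1-u_1$. By \eqref{wL}, the corresponding values of $L$ are $L_1=j-1-c$ and $-L_1$. Since $|L_1|\leqslant j\leqslant1-h$, they define pairs of degree $k$, which form a block. We have $u_1<w$ and $u_0\geqslant j$, and $u_0\geqslant w$ if and only if $u_1<j$. If $u_0=u_1$, then $\sP\rho=\rho_{u_1}\sP$. Otherwise
\begin{equation}\label{interp}
\sP\rho=\rho_{u_1}\sP+\frac{\rho_{u_1}-\rho_{u_0}}{4L_1\kappa}\big(\Lambda-(L_1+\kappa)^2\big)\sP ,
\end{equation}
and $(\Lambda-L_1^2)\sP\neq0$ on $V$, because \eqref{minpol} is the minimal polynomial. As $\rho$ has no pole at $\kappa=0$ for small $t\neq0$, the functions $\rho_{u_0}$ and $\rho_{u_1}$ agree on $\kappa=0$. In both cases below, $U_0$ and $U_1$ are thus units whose difference is divisible by $\kappa$.

If $u_1\geqslant j$, then $\rho_{u_i}=U_i/(t-\kappa)$. At $\kappa=0$, the map $t\sP\rho$ is regular, and its value at $t=0$ is invertible on the image of $\sP$. Step 1 forces $(\Lambda-j^2)\sP=0$. This is false if $L_1^2\neq j^2$. It is also false if $L_1^2=j^2$, since then $u_0\neq u_1$.

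If $u_1<j$, then $u_0\neq u_1$, $j\geqslant2$ and $L_1^2\neq j^2$. By Step 1, $\sP\rho$ is regular on $\kappa=0$. But now $\rho_{u_1}=U_1$ and $\rho_{u_0}=U_0(t-2\kappa)/(t-\kappa)$. At $\kappa=0$, the quotient $(\rho_{u_1}-\rho_{u_0})/\kappa$ equals $U_0/t$ plus a regular function. So \eqref{interp} has a pole, a contradiction.
\end{proof}

\subsection{Loss of uniqueness}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Propositions \ref{dual}, \ref{suff}, \ref{nec} and \ref{triple}, it remains to show that a splitting cannot be unique when $w$ is critical. We adapt an argument of \cite{Mic}. For fixed $V$, splittings are the solutions of a finite linear system whose coefficients are polynomial in $(a,b)$. If the solution is unique at one point, the matrix of the system is injective on a neighbourhood of it. On this neighbourhood solvability is a closed condition. It holds on a dense set by Proposition \ref{generic}, hence everywhere. But at a critical $w$, conditions (P1)--(P3) force $2a\in\Z$. There is thus no splitting at $(a+t,b-t)$ for small $t\neq0$, a contradiction.
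\end{proof}

\section{Explicit lists of weights}

We now consider all degrees at once, as in the main theorem of \cite{LMR}.

\subsection{Arbitrary superdimension}

\begin{theorem}\label{global}
Let $m\geqslant1$. An equivariant quantization of the whole space of symbols exists and is unique if and only if
\[
w\notin\cC=(d+\N)\cup(2+\N)\cup(h+1+\N).
\]
If $m\geqslant3$ and $w\in\cC$, one exists exactly in the following cases:
\begin{enumerate}
\item $w\notin h+1+\N$ and $|a-b|\leqslant1$, with $a\in\Z$ if $w\geqslant d$, and $a-h\in\Z$ if $w\geqslant2$;
\item $\{a,b\}=\{0,h-1\}$, with $d$ odd or $d\in\{0,2,4\}$;
\item $\{a,b\}=\{-1,h-1\}$, with $d$ odd or $d=\pm2$.
\end{enumerate}
For each $d$ this list is finite.
\end{theorem}

\begin{proof}
The set $\cC$ is the union of the $\cC_k$. For $m=1$, it is already produced by the admissible pairs with $\ell\leqslant2$. This gives the first assertion.

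Let $m\geqslant3$ and $w\in\cC$. If $w\notin h+1+\N$, no pair has type 3, and Lemma \ref{arith} gives (1). In that case $w\leqslant h$ for even $d$ and $w<\max(d,2)$ for odd $d$, so the list is finite.

Let $w=h+n$ with $n\geqslant1$, so that $a+b=h-n$. In degree $k=n+1$ we have $j=1$, and (P3) requires $1-v\in\{a,b\}$ for $k/2\leqslant v\leqslant n$. If $n\geqslant3$, this forces $\{a,b\}=\{1-n,2-n\}$. Then $h=3-n\leqslant0$ and $w=3$, so (P4) fails. If $n\leqslant2$, it forces $\{a,b\}=\{1-n,h-1\}$. All pairs of type 3 then have $v=n$, so (P3) holds in every degree. For odd $d$ there is no further condition, as $w\notin\Z$. For even $d$ we have $w\in(d+\N)\cup(2+\N)$, and (P1), (P2) amount to $|h+n-2|\leqslant1$. Among the six resulting cases, Lemma \ref{arith} shows that (P4) fails only for $n=2$, $h=0$.
\end{proof}

\begin{remark}
The set $\cC$ consists of integers and half-integers, whereas resonance in the sense of \cite{LMR} also occurs at values such as $w=(2d+4)/3$. Theorem \ref{global} also settles the case $\lambda=\mu$ for $m\geqslant3$ and $d<0$. If $d$ is even, no equivariant quantization exists for any $\lambda$. If $d$ is odd, one exists exactly for $\lambda=\frac12\pm\frac1{2d}$. In particular, there is none for half-densities.
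\end{remark}

\subsection{The case $d=0$}

\begin{theorem}\label{zero}
Let $d=0$. For all $\lambda$ and $\mu$, an equivariant quantization exists on symbols of every degree. It is unique in each degree $k\neq1$. In degree one, the quantizations are exactly the maps $Q_\aff\circ(\Id+t\,\mathrm{div})$, $t\in\R$, found in \cite{LMR}.
\end{theorem}

\begin{proof}
By \eqref{weights}, $a=b=w=0$. We have $0\in\cC_k$ only for $k=1$, so Proposition \ref{generic} applies in all other degrees. In degree one, $\g_1\cP_0=0$, and every equivariant projection of $\cP_1\cong V\oplus V$ onto $S^1\cong V$ is a splitting. Since $m=2r\geqslant2$, the $\osp(V)$-module $V$ is absolutely simple. These projections therefore form an affine line, which corresponds to the stated family under Proposition \ref{dual}.
\end{proof}

\end{document}
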